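# Higher Golod–Shafarevich inequalities and Kropholler's question on soluble pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Golod–Shafarevich inequality in every cohomological degree. If a group $G$ has a nilpotent subgroup of class $c$ that detects $s$ independent classes in $H^1(G)$, with $s$ large, then $\dim H^n(G)\ge\varepsilon(n,c)\,s^n$. We deduce that a soluble pro-$p$ group of type $\mathrm{FP}_\infty$ has finite rank whenever it is a product of finitely many nilpotent subgroups. This answers Kropholler's question for all nilpotent-by-(finite rank) groups and all linear groups, with torsion allowed. For a nilpotent-by-(finite rank) group, finiteness of one cohomology group already suffices, and we find the sharp degree. We also reduce the general question to the non-vanishing of $H^*(G,\mathbb F_p[[G]])$.

## 1. Introduction

Subgroups of pro-$p$ groups are closed, and their cohomology is continuous. Write $b_n(G)=\dim H^n(G,\mathbb F_p)$, let $d(G)=b_1(G)$ be the number of generators, and let $\Phi(G)$ be the Frattini subgroup. A pro-$p$ group is of type $\mathrm{FP}_n$ exactly when $b_i(G)<\infty$ for all $i\le n$.

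The pro-$p$ groups of finite rank are the $p$-adic analytic ones, and they are of type $\mathrm{FP}_\infty$ by Lazard [La]. Kropholler asked whether the converse holds for soluble groups.

> **Question** ([RZ, Open Question 6.12.1]). Does every soluble pro-$p$ group of type $\mathrm{FP}_\infty$ have finite rank?

This is the application that Boggi and Corob Cook single out for their cohomology theory [BC].

### Previous results

* **Degree two.** A nontrivial finite $p$-group satisfies the Golod–Shafarevich inequality $b_2>d^2/4$ ([GS], sharpened by Gaschütz and Vinberg). Inequalities of this form hold for analytic and nilpotent groups [Lu, FHT] and for soluble pro-$p$ groups [Wi]. For a finitely presented soluble pro-$p$ group $G$, Wilson deduced that $d(U)=O([G:U]^{1/2})$ for open $U$, and that normal subgroups with quotient $\mathbb Z_p$ are finitely generated.
* **Higher degrees.** For graded nilpotent Lie algebras, Euler characteristics give lower bounds on cohomology [DS]. I know of no earlier bound of order $d^n$ for $b_n$, with $n\ge3$, valid for all nilpotent groups of a given class.
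* **Kropholler's question.** The metabelian case follows from work of King [Ki] and Kochloukova [Ko]. For nilpotent-by-abelian and centre-by-metabelian groups, [BK] and [KP] bound rational Betti numbers of open subgroups. Corob Cook [CC] treats torsion-free soluble groups, using a non-vanishing theorem discussed below.

### New results

The first theorem holds in two settings:

* $G$ is a pro-$p$ group and $k=\mathbb F_p$;
* $G$ is an abstract group and $k$ is any field.

In both, put $b_n(G)=\dim_k H^n(G,k)$.

**Theorem A.** *Let $N\le G$ be a nilpotent subgroup of class at most $c$, where $c\geq 1$. Let $s$ be the rank of the restriction map $H^1(G,k)\to H^1(N,k)$. For every $n\ge1$ with $b_n(G)<\infty$,*
$$s\ \le\ \binom{n+c-1}{c}\Bigl(3+b_n(G)^{1/n}\Bigr).$$

The subgroup $N$ need not be normal, and nothing else is assumed about $G$.

Take $N=G$ and put $\Lambda=\binom{n+c-1}{c}$. Then every finite $p$-group of class $c$ with $d\ge3\Lambda$ generators satisfies
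$$b_n\ \ge\ (d/\Lambda-3)^n.$$
The same bound holds for the Betti numbers of a compact nilmanifold of class $c$, with $d=b_1$. Abelian groups show that the exponent $n$ is optimal.

Call a pro-$p$ group $G$ *nilpotently factorised* if $G=N_1N_2\cdots N_m$ for finitely many nilpotent subgroups $N_j$, not necessarily normal. A group of finite rank is a product of finitely many procyclic subgroups [DDMS, Theorem 3.17]. So this class contains all nilpotent-by-(finite rank) groups. It is also closed under semidirect products.

Let $Q$ have finite rank, and let $I$ be the augmentation ideal of $\mathbb F_p[[Q_0]]$ for an open normal uniform subgroup $Q_0\le Q$. A nonzero finitely generated $\mathbb F_p[[Q]]$-module $A$ has the usual dimension
$$\operatorname{Dim}A=\limsup_{m\to\infty}\frac{\log\dim(A/I^mA)}{\log m}.$$
We put $\operatorname{Dim}0=0$.

**Theorem B.** *Let $G$ be a nilpotently factorised pro-$p$ group with $b_n(G)<\infty$ for some $n\ge1$.*

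1. *There is a constant $C$ such that $d(U)\le C[G:U]^{1/n}$ for all open normal subgroups $U$.*
2. *Let $K\trianglelefteq G$, with $G/K$ of finite rank and dimension $\delta$. Then $K/\Phi(K)$ is a finitely generated $\mathbb F_p[[G/K]]$-module and $\operatorname{Dim}K/\Phi(K)\le\delta/n$. If $\delta<n$, then $K$ is finitely generated.*

For $n=2$ these are conclusions of the kind Wilson obtained. Both bounds are sharp for every $n$ (Section 5).

**Corollary C.** *Let $G$ be a pro-$p$ group.*

1. *If $G$ is soluble, nilpotently factorised and of type $\mathrm{FP}_\infty$, then $G$ has finite rank.*
2. *Suppose $N\trianglelefteq G$ is nilpotent and $G/N$ has finite rank and dimension $\delta$. If $H^n(G,\mathbb F_p)$ is finite for a single $n>\delta$, then $G$ has finite rank. For every $\delta\ge1$, type $\mathrm{FP}_\delta$ does not suffice.*
3. *If $G$ is soluble, of type $\mathrm{FP}_\infty$, and embeds as an abstract group in $\mathrm{GL}_m(F)$ for some field $F$, then $G$ has finite rank.*

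The last theorem concerns arbitrary soluble pro-$p$ groups.

**Theorem D.** *A soluble pro-$p$ group $G$ of type $\mathrm{FP}_\infty$ has finite rank if and only if $H^n(G,\mathbb F_p[[G]])\ne0$ for some $n$.*

### Status of the general question

The main theorem of [CC] asserts in particular the following: a soluble profinite group of type $\mathrm{FP}_\infty$ over a commutative profinite ring $R$ has $H^n_R(G,R[[G]])\ne0$ for some $n$. Taken with $R=\mathbb F_p$ and combined with Theorem D, this gives an affirmative answer to Kropholler's question in full, removing the torsion-free hypothesis of [CC].

I state that conclusion only as conditional on [CC]. The argument there passes through direct limits of profinite modules, a delicate step that I have not been able to verify (see Remark 6.2). **None of Theorems A, B, D or Corollary C uses [CC].**

### Method

We twist cohomology by a generic character with coefficients in a finite-dimensional commutative algebra $T$, and construct a canonical class $\theta$ of degree $n$. If $b_n(G)$ is small, then $\theta$ can be killed by imposing few relations on $T$. Nilpotence of $N$ forces any ideal that kills $\theta$ to contain an entire graded piece of $T$. Comparing dimensions gives Theorem A.

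The count is in the spirit of [GS]. The class $\theta$ and the use of annihilators are modelled on local cohomology arguments of Roberts [Ro] and Hochster [Ho].

## 2. Twisted cohomology of nilpotent groups

Sections 2 and 3 apply to both settings. In the pro-$p$ setting, characters have open kernel and modules are discrete.

**Lemma 2.1.** *Let $N$ be nilpotent of class at most $c$, let $S$ be a commutative $k$-algebra, and let $\chi:N\to S^\times$ be a character. Let $J$ be the ideal generated by the elements $\chi(g)-1$. If $M$ is any $S$-module, with $N$ acting through $\chi$, then*
$$J^{\binom{i+c-1}{c-1}}\,H^i(N,M)=0\qquad(i\ge0).$$

*Proof.* We use induction on $c$. The action of a central element on a module induces the identity on cohomology. So if $N$ is abelian, then $J$ kills $H^i(N,M)$.

Let $c\ge2$, and let $Z=\gamma_c(N)$ be the $c$-th term of the lower central series. It is central and lies in $\ker\chi$. The Lyndon–Hochschild–Serre spectral sequence
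$$E_2^{a,b}=H^a(N/Z,H^b(Z,M))\ \Longrightarrow\ H^{a+b}(N,M)$$
is a spectral sequence of $S$-modules. Since $Z$ is central, each $g\in N$ acts on $H^b(Z,M)$ as multiplication by $\chi(g)$. The induction hypothesis therefore applies to this $S$-module, and $J^{\binom{a+c-2}{c-2}}$ kills $E_2^{a,b}$.

The module $H^i(N,M)$ has a filtration whose factors are subquotients of $E_2^{a,i-a}$ for $0\le a\le i$. The result follows from
$$\sum_{a=0}^i\binom{a+c-2}{c-2}=\binom{i+c-1}{c-1}.\qquad\square$$

## 3. Proof of Theorem A

Write $b=b_n(G)$, and put
$$\lambda_j=\binom{j+c-2}{c-1}\quad(1\le j\le n),\qquad \Lambda=\sum_{j=1}^n\lambda_j=\binom{n+c-1}{c}.$$
We prove the following statement for every integer $r\ge1$:
$$s\ge(r+2)\Lambda\quad\Longrightarrow\quad b\ge r^n. \tag{3.1}$$
Taking $r=\lfloor b^{1/n}\rfloor+1$ then gives the theorem.

### 3.1. The generic character

Assume $s\ge(r+2)\Lambda$ and put $m_j=(r+2)\lambda_j$. Choose $\sum_j m_j$ homomorphisms $G\to k$ whose restrictions to $N$ are linearly independent. After a linear change of basis, we obtain
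$$a_{j,u}\in H^1(G,k),\qquad g_{j,u}\in N\qquad(1\le j\le n,\ 1\le u\le m_j)$$
such that $a_{j,u}(g_{j',u'})$ is $1$ if $(j,u)=(j',u')$ and is $0$ otherwise.

Define commutative algebras
$$T=k[w_{j,u}]/(w_{j,u}^2),\qquad S=T[y_1,\dots,y_n].$$
Let $\mathfrak m_j\subset T$ be the ideal generated by $w_{j,1},\dots,w_{j,m_j}$. Since $w_{j,u}^2=0$, the formula
$$\chi(g)=\prod_{j,u}\bigl(1+a_{j,u}(g)\,w_{j,u}\,y_j\bigr)$$
defines a character $\chi:G\to S^\times$. It satisfies
$$\chi(g_{j,u})-1=w_{j,u}\,y_j. \tag{3.2}$$
We let $G$ act on every $S$-module through $\chi$.

Grade $S$ by $\mathbb Z^n$, with $\deg w_{j,u}=\epsilon_j$ and $\deg y_j=-\epsilon_j$, where $\epsilon_j$ is the $j$-th basis vector. Each $\chi(g)$ has degree $0$. Hence each homogeneous component of a graded $S$-module is a $G$-submodule. We have
$$\dim T_\nu=\prod_j\binom{m_j}{\nu_j}.$$
Write $\mathbf 1=(1,\dots,1)$, and compare degrees coordinatewise.

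### 3.2. The canonical class

For $0\le j\le n$, define the graded $S$-module
$$M_j=T\otimes_k k[y_1,\dots,y_j]\otimes_k\bigotimes_{i>j}\bigl(k[y_i^{\pm1}]/k[y_i]\bigr).$$
Thus $M_n=S$, and there are exact sequences of graded $S$-modules
$$0\longrightarrow M_j\longrightarrow M_j[y_j^{-1}]\longrightarrow M_{j-1}\longrightarrow0. \tag{3.3}$$
Let $\partial_j:H^{j-1}(-,M_{j-1})\to H^j(-,M_j)$ be the connecting maps.

The element $e=(y_1\cdots y_n)^{-1}\in M_0$ is killed by every $y_j$, so it is $G$-invariant. It has degree $\mathbf 1$. Using the degree $\mathbf 1$ parts of (3.3), we obtain
$$\theta=\partial_n\cdots\partial_1(e)\in H^n(G,V),\qquad V=S_{\mathbf 1}=\bigoplus_{\nu\ge\mathbf 1}T_\nu\,y^{\nu-\mathbf 1}.$$
The $G$-module $V$ is finite-dimensional.

For a graded ideal $\mathfrak b\subset T$, consider the $G$-submodule
$$V(\mathfrak b)=(\mathfrak bS)_{\mathbf 1}=\bigoplus_{\nu\ge\mathbf 1}\mathfrak b_\nu\,y^{\nu-\mathbf 1}.$$
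We say that $\mathfrak b$ *kills* $\theta$ if $\theta$ maps to zero in $H^n(G,V/V(\mathfrak b))$.

### 3.3. Few relations suffice to kill the class

**Lemma 3.1.** *The class $\theta$ is killed by a graded ideal $\mathfrak b$ with at most $b$ generators in each degree $\nu\ge\mathbf 1$ and no generators in other degrees.*

*Proof.* List the degrees $\nu\ge\mathbf 1$ with $T_\nu\ne0$ as $\nu^{(1)},\dots,\nu^{(h)}$, in order of nondecreasing coordinate sum. Put
$$V_t=\bigoplus_{u>t}T_{\nu^{(u)}}\,y^{\nu^{(u)}-\mathbf 1},$$
so that $V_0=V$ and $V_h=0$. Multiplication by $\chi(g)-1$ strictly raises the total degree in the variables $w$. So each $V_t$ is a $G$-submodule, and $G$ acts trivially on $V_{t-1}/V_t\cong T_{\nu^{(t)}}$.

We construct graded ideals $0=\mathfrak b^{(0)}\subset\mathfrak b^{(1)}\subset\cdots$ such that $\theta$ maps to zero in
$$H^n\bigl(G,\ V/(V(\mathfrak b^{(t)})+V_t)\bigr).$$
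For $t=0$ there is nothing to prove. Given $\mathfrak a=\mathfrak b^{(t-1)}$, put $\nu=\nu^{(t)}$ and consider the exact sequence
$$0\longrightarrow T_\nu/\mathfrak a_\nu\longrightarrow\frac{V}{V(\mathfrak a)+V_t}\longrightarrow\frac{V}{V(\mathfrak a)+V_{t-1}}\longrightarrow0.$$
The image of $\theta$ vanishes with coefficients in the right-hand module. So its image with coefficients in the middle module comes from an element of
$$H^n(G,T_\nu/\mathfrak a_\nu)=H^n(G,k)\otimes_k(T_\nu/\mathfrak a_\nu).$$
Write this element as $\sum_{\alpha=1}^b z_\alpha\otimes\bar f_\alpha$, with $f_\alpha\in T_\nu$. Then $\mathfrak b^{(t)}=\mathfrak a+(f_1,\dots,f_b)$ has the required property.

Finally, take $\mathfrak b=\mathfrak b^{(h)}$. $\square$

### 3.4. Every ideal that kills the class is large

**Lemma 3.2.** *If a graded ideal $\mathfrak b$ kills $\theta$, then $\mathfrak m_1^{\lambda_1}\cdots\mathfrak m_n^{\lambda_n}\subset\mathfrak b$.*

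*Proof.* Put $\bar M_j=M_j/\mathfrak bM_j$. The sequences (3.3) are split as sequences of $T$-modules, so they remain exact modulo $\mathfrak b$. Restrict to $N$, and put
$$\theta_j=\partial_j\cdots\partial_1(\bar e)\in H^j(N,\bar M_j),\qquad \theta_0=\bar e.$$
The map $V\to\bar M_n=S/\mathfrak bS$ factors through $V/V(\mathfrak b)$. By naturality, $\theta_n=0$.

The kernel of
$$\partial_j:H^{j-1}(N,\bar M_{j-1})\longrightarrow H^j(N,\bar M_j)$$
is a quotient of $H^{j-1}(N,\bar M_j[y_j^{-1}])$. By Lemma 2.1 and (3.2), the latter module is killed by $(\mathfrak m_jy_j)^{\lambda_j}$. Since $y_j$ acts invertibly on it,
$$\mathfrak m_j^{\lambda_j}\ker\partial_j=0.$$

The maps $\partial_j$ are $T$-linear. So if an ideal $\mathfrak a\subset T$ kills $\theta_j$, then $\mathfrak a\theta_{j-1}\subset\ker\partial_j$, and hence $\mathfrak m_j^{\lambda_j}\mathfrak a$ kills $\theta_{j-1}$. Descending from $\theta_n=0$, we find that $\mathfrak m_1^{\lambda_1}\cdots\mathfrak m_n^{\lambda_n}$ kills $\bar e\in H^0(N,\bar M_0)\subset\bar M_0$. The annihilator of $\bar e$ in $T$ is $\mathfrak b$. $\square$

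### 3.5. Counting dimensions

Take $\mathfrak b$ from Lemma 3.1 and put $\lambda=(\lambda_1,\dots,\lambda_n)$. Lemma 3.2 gives $\mathfrak b_\lambda=T_\lambda$. Therefore
$$\prod_{j=1}^n\binom{m_j}{\lambda_j}=\dim\mathfrak b_\lambda\le b\sum_{\mathbf 1\le\nu\le\lambda}\dim T_{\lambda-\nu}=b\prod_{j=1}^n\ \sum_{i=0}^{\lambda_j-1}\binom{m_j}{i}. \tag{3.4}$$

Since $m_j=(r+2)\lambda_j$, for $1\le i\le\lambda_j$ we have
$$\binom{m_j}{i-1}\Big/\binom{m_j}{i}=\frac{i}{m_j-i+1}\le\frac1{r+1}.$$
Summing a geometric series gives
$$\sum_{i<\lambda_j}\binom{m_j}{i}\le\frac1r\binom{m_j}{\lambda_j}.$$
Substituting into (3.4) yields $b\ge r^n$. This proves (3.1), and hence Theorem A. $\square$

## 4. Proofs of Theorem B and Corollary C

### Proof of Theorem B(1)

Write $G=N_1\cdots N_m$, with each $N_j$ of class at most $c$, and put $\Lambda=\binom{n+c-1}{c}$. Let $U$ be open and normal, of index $q$.

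The module $\mathbb F_p[G/U]$ has $q$ composition factors, all trivial. Shapiro's lemma therefore gives $b_n(U)\le q\,b_n(G)$.

Let $s_j$ be the dimension of the image of $N_j\cap U$ in $U/\Phi(U)$. This is the rank of $H^1(U,\mathbb F_p)\to H^1(N_j\cap U,\mathbb F_p)$. By Theorem A,
$$s_j\le\Lambda\bigl(3+(q\,b_n(G))^{1/n}\bigr).$$

The subgroup $\Phi(U)$ is normal in $G$, and the image of $N_j$ in $G/\Phi(U)$ has order at most $q\,p^{s_j}$. The group $G/\Phi(U)$ is the product of these $m$ images. Hence
$$d(U)\le\log_p|G/\Phi(U)|\le m\log_pq+m\Lambda\bigl(3+(q\,b_n(G))^{1/n}\bigr).$$
The right-hand side is $O(q^{1/n})$. $\square$

### Proof of Theorem B(2)

Let $Q_0$ be an open normal uniform subgroup of $G/K$, and let $I$ be the augmentation ideal of $\mathbb F_p[[Q_0]]$. Put $Q_i=Q_0^{p^i}$. We use these standard facts [DDMS, Chapters 3 and 4]:

* $Q_i$ consists of the $p^i$-th powers in $Q_0$ and has index $p^{i\delta}$ in $Q_0$;
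* $Q_i$ is uniform and has a presentation with $\delta$ generators and $\binom\delta2$ relations.

Let $G_i$ be the preimage of $Q_i$ in $G$. It is open and normal. Put $A=K/\Phi(K)$. The coinvariant module $A_{Q_i}$ is dual to $H^1(K,\mathbb F_p)^{Q_i}$. The exact sequence
$$H^1(G_i,\mathbb F_p)\to H^1(K,\mathbb F_p)^{Q_i}\to H^2(Q_i,\mathbb F_p)$$
and part (1) give
$$\dim A_{Q_i}\le d(G_i)+\binom\delta2=O(p^{i\delta/n}).$$
The case $i=0$ and Nakayama's lemma show that $A$ is finitely generated.

For $x\in Q_0$ we have $x^{p^i}-1=(x-1)^{p^i}\in I^{p^i}$. So $A/I^{p^i}A$ is a quotient of $A_{Q_i}$. Since $\dim A/I^mA$ is nondecreasing in $m$, it follows that
$$\dim A/I^mA=O(m^{\delta/n}).$$
Thus $\operatorname{Dim}A\le\delta/n$.

If $A$ is infinite, Nakayama's lemma gives $I^mA\ne I^{m+1}A$ for all $m$. Then $\dim A/I^mA\ge m$, which is impossible when $\delta<n$. So in that case $A$ is finite and $K$ is finitely generated. $\square$

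### Proof of Corollary C

Finite rank is preserved by extensions, and finitely generated nilpotent pro-$p$ groups have finite rank.

(1) Let $G^{(i)}$ be the closed derived series, and suppose that $G/G^{(i)}$ has finite rank. Apply Theorem B(2) with $n>\dim G/G^{(i)}$. It shows that $G^{(i)}$ is finitely generated, so $G/G^{(i+1)}$ has finite rank. By induction, $G$ has finite rank.

(2) The group $G$ is nilpotently factorised. By Theorem B(2), $N$ is finitely generated, so $G$ has finite rank. The last assertion is Proposition 5.1 with $e=1$.

(3) By the Lie–Kolchin–Mal'cev theorem, $G$ has an abstract normal subgroup $H$ of finite index whose commutator subgroup is nilpotent. The closure $N$ of that commutator subgroup is nilpotent and normal in $G$. The quotient $G/N$ is finitely generated and virtually abelian, so it has finite rank. Now apply (2). $\square$

## 5. Sharpness

Examples of the following kind go back to King; see the examples in [BK] for $n=2$. We include a proof for all $n$.

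**Proposition 5.1.** *For all $n,e\ge1$ there is a metabelian pro-$p$ group $G=A\rtimes\mathbb Z_p^{ne}$ of type $\mathrm{FP}_n$ in which $A$ is elementary abelian and $\operatorname{Dim}A=e$.*

*Proof.* Let $R=\mathbb F_p[[t_1,\dots,t_n]]$ and $\mathcal U=1+t\mathbb F_p[[t]]$. For $u\in\mathcal U$, put $\tilde u=u(t_1)\cdots u(t_n)$.

*Step 1. For every non-maximal prime $\mathfrak p\subset R$, the subgroup $\mathcal U_{\mathfrak p}=\{u:\tilde u-1\in\mathfrak p\}$ has infinite index in $\mathcal U$.*

The quotient $\mathcal U/\mathcal U_{\mathfrak p}$ embeds in the group of principal units of the local domain $R/\mathfrak p$, which is torsion-free. So it suffices to show that $\mathcal U_{\mathfrak p}\ne\mathcal U$.

Let $\tau_1,\dots,\tau_l$ be the nonzero images of the $t_i$ in $R/\mathfrak p$, listed with multiplicity. Then $l\ge1$. For $X\subset\{1,\dots,l\}$, put $\tau_X=\prod_{i\in X}\tau_i$. If $1-t^a\in\mathcal U_{\mathfrak p}$ for every $a\ge1$, then
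$$\sum_{X\ne\varnothing}(-1)^{|X|}\tau_X^{\,a}=0\qquad(a\ge1).$$
The full product $\tau_1\cdots\tau_l$ differs from every other $\tau_X$, because the $\tau_i$ are nonzero non-units. This contradicts the linear independence of the sequences $(\tau^a)_{a\ge1}$ for distinct nonzero $\tau$.

*Step 2. The construction.*

By B. H. Neumann's lemma, a group is not a finite union of subgroups of infinite index. We can therefore choose $u_1,\dots,u_n\in\mathcal U$ successively so that $\tilde u_j-1$ avoids the minimal primes over $(\tilde u_1-1,\dots,\tilde u_{j-1}-1)$. Each choice lowers the Krull dimension by one. So $R/(\tilde u_1-1,\dots,\tilde u_n-1)$ is finite.

Let $\mathbb Z_p^n$ act on $\mathbb F_p[[t]]$ through multiplication by $u_1,\dots,u_n$. Let $Q=(\mathbb Z_p^n)^e$ act factorwise on
$$A=\mathbb F_p[[t]]^{\hat\otimes e}=\mathbb F_p[[x_1,\dots,x_e]].$$
The module $A^{\hat\otimes n}=R^{\hat\otimes e}$ has finite coinvariants, so it is finitely generated over $\mathbb F_p[[Q]]$. The same holds for its quotients $A^{\hat\otimes j}$ with $j\le n$.

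In particular, if $I$ is the augmentation ideal of $\mathbb F_p[[Q]]$, then $IA$ is a proper ideal of finite colength in the ring $A$. Hilbert–Samuel theory gives $\operatorname{Dim}A=e$.

*Step 3. Type $\mathrm{FP}_n$.*

The algebra $H^*(A,\mathbb F_p)$ is generated by $H^1$ and its Bocksteins. Dually, $H_j(A,\mathbb F_p)$ embeds $Q$-equivariantly in a finite sum of modules $A^{\hat\otimes i}$ with $i\le j$. Since $\mathbb F_p[[Q]]$ is Noetherian, $H_j(A,\mathbb F_p)$ is finitely generated for $j\le n$. So every group $H_i(Q,H_j(A,\mathbb F_p))$ with $j\le n$ is finite. The spectral sequence shows that $A\rtimes Q$ is of type $\mathrm{FP}_n$. $\square$

These groups give equality in Theorem B(2). For $e=1$ they have infinite rank and type $\mathrm{FP}_\delta$ with $\delta=n$. Their subgroups $A\rtimes Q^{p^i}$ have index $p^{in}$ and need at least $p^i$ generators. So the exponent in Theorem B(1) is also sharp.

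## 6. Proof of Theorem D

For a pro-$p$ group $H$, consider the inverse system
$$H^n(H,\mathbb F_p[H/U])\cong H^n(U,\mathbb F_p),$$
indexed by the open normal subgroups $U$. Its transition maps are corestrictions.

Say that $H$ has *infinite depth* if this system is pro-zero for every $n$. This means that for each $U$ there is $V\le U$ such that the transition map from $V$ to $U$ is zero. The definition requires no finiteness hypothesis on $H$.

**Lemma 6.1.** *Let $K\trianglelefteq H$ be pro-$p$ groups. Each of the following implies that $H$ has infinite depth:*

1. *$H$ is abelian and not finitely generated;*
2. *$K$ has infinite depth;*
3. *$K$ has finite rank and $H/K$ has infinite depth.*

*Proof.* (1) Every nonzero discrete abelian $p$-group has a nonzero cyclic or quasicyclic direct summand [Fu, §27]. An open subgroup $U\le H$ is not finitely generated. So by Pontryagin duality,
$$U=C_0\times\cdots\times C_n\times U_1,$$
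with each $C_i$ nontrivial and procyclic.

Take $V=C_0^p\times\cdots\times C_n^p\times U_1$. Under the Künneth isomorphism, corestriction from $V$ to $U$ is the tensor product of the corestrictions of the factors. A homogeneous tensor of total degree $n$ has degree $0$ in one of the first $n+1$ factors. There, corestriction is multiplication by $p$, which is zero.

For (2) and (3), put $\Gamma=H/K$ and let $\pi:H\to\Gamma$ be the projection. The spectral sequences
$$E_2^{a,b}(U)=H^a\bigl(\Gamma,H^b(K,\mathbb F_p[H/U])\bigr)\Longrightarrow H^{a+b}(H,\mathbb F_p[H/U])$$
are natural in $U$. Pro-zero systems are closed under subquotients and extensions. So it suffices to show that each system $E_2^{a,b}$ is pro-zero.

(2) As a $K$-module, $\mathbb F_p[H/V]$ is a finite sum of copies of $\mathbb F_p[K/(K\cap V)]$. Each copy maps to a summand $\mathbb F_p[K/(K\cap U)]$ of $\mathbb F_p[H/U]$ by the standard projection. For $V$ small enough, these projections induce zero on $H^b(K,-)$.

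(3) Fix $U$. The $\Gamma$-module $M=H^b(K,\mathbb F_p[H/U])$ is finite, because $K$ is of type $\mathrm{FP}_\infty$. Choose an open normal subgroup $W_0\le\Gamma$ acting trivially on $M$. Then choose $W\le W_0$, open and normal in $\Gamma$, such that corestriction $H^a(W,M)\to H^a(W_0,M)$ is zero.

Put $V=U\cap\pi^{-1}(W)$. The projection $\mathbb F_p[H/V]\to\mathbb F_p[H/U]$ factors as
$$\mathbb F_p[H/V]\longrightarrow\mathbb F_p[H/U]\otimes\mathbb F_p[\Gamma/W]\longrightarrow\mathbb F_p[H/U],$$
where the first map is $hV\mapsto hU\otimes\pi(h)W$ and the second is induced by the augmentation. So $E_2^{a,b}(V)\to E_2^{a,b}(U)$ factors through
$$H^a(\Gamma,M\otimes\mathbb F_p[\Gamma/W])\longrightarrow H^a(\Gamma,M).$$
This map is corestriction from $W$ to $\Gamma$. It factors through corestriction from $W$ to $W_0$, so it is zero. $\square$

*Proof of Theorem D.* Since $G$ is of type $\mathrm{FP}_\infty$, its cohomology with profinite coefficients is computed by a resolution by finitely generated free modules (see [SW] and [BC, §8]). Inverse limits of finite modules are exact, so
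$$H^n(G,\mathbb F_p[[G]])=\varprojlim_U H^n(G,\mathbb F_p[G/U]).$$

If $G$ has finite rank, it is virtually a Poincaré duality group [La], and this limit is $\mathbb F_p$ for $n=\dim G$.

Suppose $G$ has infinite rank. Let $i\ge1$ be least such that $G^{(i)}$ has finite rank. Then $G^{(i-1)}/G^{(i)}$ is abelian and not finitely generated, so it has infinite depth by Lemma 6.1(1). By part (3), $G^{(i-1)}$ has infinite depth. By part (2), so does $G$. Hence all the limits above vanish. $\square$

**Remark 6.2.** The hierarchy in [CC] allows closures of directed unions of subgroups. It treats them through direct systems of profinite modules with surjective transition maps. Vanishing of a cohomology group need not pass to the limit of such a system, even for $G=\mathbb Z_p$.

To see this, write $\mathbb F_p[[G]]=\mathbb F_p[[t]]$, and put
$$B=\prod_{j\ge0}\mathbb F_p[[t]]\,e_j,\qquad B_i=B/\langle te_0-e_1,\dots,te_0-e_i\rangle.$$
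Each $B_i$ is $t$-torsion-free, so $H^0(G,B_i)=0$. Since $e_j\to0$, the profinite direct limit of the $B_i$ is $\mathbb F_p$, which has nonzero $H^0$.

This example does not contradict the non-vanishing statement of [CC]. It is the reason I have kept all the theorems above independent of that statement.

**Remark 6.3.** Suppose Theorem A holds for soluble subgroups $N$, with a constant depending only on $n$ and the derived length. Then Section 4 would answer Kropholler's question in full without [CC]. The only use of nilpotence in the proof of Theorem A is Lemma 2.1.
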